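# Invariant subrings of quantum algebras via Frobenius quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Jing and Zhang that certain invariant subrings of filtered skew polynomial rings are Auslander-Gorenstein and GKdim-Macaulay. A change of filtration makes the group act diagonally, and the invariant ring is then a Frobenius algebra modulo powers of the variables. A separate argument proves the general form of their theorem without its hypothesis on Krull dimension.

## 0. Introduction

A finite dimensional Frobenius algebra is Auslander-Gorenstein and GKdim-Macaulay for trivial reasons. This paper reduces the main theorem of Jing and Zhang [JZ] to that fact.

We work over an arbitrary field $k$. Throughout, $G$ is a finite group with $|G|\neq 0$ in $k$. Filtrations are ascending and exhaustive, with $F_0=k$, and $\operatorname{Gr}A$ is the associated graded ring of $A$.

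The skew polynomial ring $k_{p_{ij}}[x_1,\dots,x_n]$ has relations $x_ix_j=p_{ij}x_jx_i$, where $p_{ii}=p_{ij}p_{ji}=1$. Its variables may have any positive degrees. The space $V=\bigoplus kx_i$ is identified with $\mathfrak m/\mathfrak m^2$, where $\mathfrak m=(x_1,\dots,x_n)$, so graded automorphisms act on $V$. We say that the *parameters are distinct* if the scalars $p_{ij}$, $i\ne j$, are pairwise different (see Remark 3.1). The main theorem is the following.

**Theorem 0.1** [JZ, 0.1]. *Let $G$ act by filtered automorphisms on an algebra $A$ such that $\operatorname{Gr}A$ is a skew polynomial ring with distinct parameters. If $\det g|_V=1$ for every $g\in G$, then $A^G$ is Auslander-Gorenstein and GKdim-Macaulay.*

The proof in [JZ] first computes the homological determinant. It then takes the Gorenstein property from the noncommutative Watanabe theorem [JoZ] and the Auslander property from the theory of Auslander dualizing complexes [YZ]. The Macaulay property comes from a comparison of Krull, canonical and Gelfand-Kirillov dimensions, using [Zh] and [YZ]. Later applications, such as [CPWZ] and [GW], quote the general result of [JZ].

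The closest alternative known to us concerns diagonal actions. One can start from Watanabe's commutative theorem [Wa], transport the Gorenstein property by the twisting results of Rigal and Zadunaisky [RZ], and finish with [Zh, 0.2].

Our proof of Theorem 0.1, in Sections 1–3, uses none of these results, and no local cohomology. It quotes only the two standard lifting statements in Theorem 1.1. These involve no group, and [JZ] relies on them as well. What remains is a calculation with monomials, which also gives the next result.

**Theorem 0.2** [JZ, 0.2]. *Let $A$ and $G$ be as in Theorem 0.1, with no condition on determinants, and let $\Lambda(V)$ be the exterior algebra. Then $(A\otimes\Lambda(V))^G$ is Auslander-Gorenstein and GKdim-Macaulay.*

Several ideas in the proof are borrowed. Passing to a finite dimensional quotient with invariant socle is a classical commutative argument, going back to [Wa]. Changes of filtration are used to obtain Auslander and Macaulay properties in [GL], for instance. Results saying that automorphisms of skew polynomial rings are diagonal appear in [AC] and in the proof of [JZ, 2.5]. Our contribution is to show that these elementary devices suffice.

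Jing and Zhang deduce Theorem 0.1 from a general statement [JZ, 3.5] about the homological determinant, hdet. We prove that statement separately in Section 4.

**Theorem 0.3.** *Let $G$ act by filtered automorphisms on $A$. Assume that $R=\operatorname{Gr}A$ is noetherian and AS-Gorenstein, and that $\operatorname{hdet}g=1$ for every $g\in G$.*

1. *The ring $R^G=\operatorname{Gr}(A^G)$ is AS-Gorenstein.*
2. *If $R$ is Auslander-Gorenstein, so are $R^G$ and $A^G$.*
3. *If $R$ is Auslander-Gorenstein and GKdim-Macaulay, so are $R^G$ and $A^G$.*

Part (1) is due to Jørgensen and Zhang [JoZ, 3.3], and we follow their use of local cohomology there. Parts (2) and (3) both come from a single formula for Ext. In [JZ], part (3) also assumes that Krull and GK dimension agree on finitely generated graded $R$-modules; that assumption is not needed. Section 5 recovers the remaining theorems of the introduction of [JZ].

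**Definition 0.4.** Let $A$ be a noetherian algebra, and let $M$ range over finitely generated left and right modules. The *grade* of $M$ is $j(M)=\inf\{i\mid \operatorname{Ext}^i_A(M,A)\neq0\}$.

1. $A$ is *Auslander-Gorenstein* if it has finite injective dimension on each side, and every submodule of every $\operatorname{Ext}^i_A(M,A)$ has grade at least $i$.
2. $A$ is *GKdim-Macaulay* if $j(M)+\operatorname{GKdim}M=\operatorname{GKdim}A<\infty$ whenever $M\ne0$.

We abbreviate "noetherian, Auslander-Gorenstein and GKdim-Macaulay" to *AGM*.

## 1. Preliminary

Here are the two results that we quote.

**Theorem 1.1.**

1. [Le, 5.10] *Let $C$ be a noetherian connected graded algebra and $z$ a regular normal homogeneous element of positive degree. If $C/zC$ is AGM, so is $C$.*
2. [Bj; SZ, 4.4] *Let $A$ be a filtered algebra. If $\operatorname{Gr}A$ is noetherian and Auslander-Gorenstein, so is $A$. If $\operatorname{Gr}A$ is AGM, so is $A$.*

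A finite dimensional algebra $C$ is *Frobenius* if it has a linear form $\lambda$ for which the pairing $(a,b)\mapsto\lambda(ab)$ is nondegenerate. In that case $\operatorname{Hom}_C(-,C)\cong\operatorname{Hom}_k(-,k)$ on either side. Hence $C$ is self-injective, and every nonzero finitely generated module has grade and GK dimension zero. So $C$ is AGM.

Write $\tau=|G|^{-1}\sum_{g\in G}g$ for the averaging operator. Actions of $G$ need not be faithful.

**Lemma 1.2.** *Let $G$ act by filtered automorphisms on $A$.*

1. *If $A$ is noetherian, so is $A^G$.*
2. *$\operatorname{Gr}(A^G)=(\operatorname{Gr}A)^G$. Hence $A^G$ is AGM if $(\operatorname{Gr}A)^G$ is.*

*Proof.* (1) A right ideal $I$ of $A^G$ is recovered from $IA$ as $\tau(IA)$, and similarly on the left.

(2) Because of $\tau$, taking invariants is exact. Thus $(F_r/F_{r-1})^G=F_r^G/F_{r-1}^G$. Now apply Theorem 1.1(2). $\square$

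## 2. Diagonal actions

Let $R=k_{p_{ij}}[x_1,\dots,x_n]$. The monomials $x^a=x_1^{a_1}\cdots x_n^{a_n}$ form a basis of $R$, and $x^ax^b$ is a nonzero multiple of $x^{a+b}$. The *length* of $x^a$ is $\sum a_i$.

**Lemma 2.1.** *If the parameters are distinct, every graded automorphism $g$ of $R$ acts diagonally on the basis $x_1,\dots,x_n$ of $V$.*

*Proof.* We may assume $n\geq2$. Let $u_i$ be the length one part of $g(x_i)$. It is nonzero because $g$ is invertible on $V$. Fix $i$ and choose $j\neq i$. Applying $g$ to the relation between $x_i$ and $x_j$ and taking length two parts gives
$$u_iu_j=p_{ij}u_ju_i.$$

Let $x_s$ occur in $u_i$. Order the variables with $x_s$ first, and let $x_t$ be the first variable occurring in $u_j$. Comparing lexicographically leading terms gives $p_{st}=p_{ij}$. Since $p_{ij}\ne p_{ji}$, this scalar is not $1$, so $s\ne t$. Distinctness now forces $(s,t)=(i,j)$. Hence $u_i\in kx_i$. $\square$

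The next statement, which holds for any parameters, is the heart of the proof.

**Proposition 2.2.** *Let $G$ act on $R$ by $g(x_i)=\chi_i(g)x_i$, for characters $\chi_i:G\to k^\times$.*

1. *If $\chi_1\cdots\chi_n=1$, then $R^G$ is AGM.*
2. *For any $\chi_1,\dots,\chi_n$, the algebra $(R\otimes\Lambda(V))^G$ is AGM.*

*Proof.* (1) Put $m=|G|$, so that each $x_i^m$ is invariant. For $0\le s\le n$ let
$$C_s=\big(R/(x_1^m,\dots,x_s^m)\big)^G .$$
This is a noetherian connected graded algebra. It has as a basis the invariant monomials $x^a$ with $a_1,\dots,a_s<m$.

For $s<n$, the element $x_{s+1}^m$ commutes with each monomial up to a nonzero scalar. Multiplication by it maps the basis of $C_s$, up to nonzero scalars, bijectively onto the set of basis elements with $a_{s+1}\ge m$. It is therefore regular and normal in $C_s$, with quotient $C_{s+1}$. By Theorem 1.1(1), it suffices to show that $C_n$ is Frobenius.

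Let $w=(m-1,\dots,m-1)$. The monomial $x^w$ is invariant, since its character is $(\chi_1\cdots\chi_n)^{m-1}=1$. So $x^a\mapsto x^{w-a}$ permutes the basis of $C_n$. Let $\lambda:C_n\to k$ take the coefficient of $x^w$. Then $\lambda(x^ax^b)\neq0$ exactly when $b=w-a$, and the pairing is nondegenerate.

(2) Let $e_1,\dots,e_n$ be the exterior generators, each of degree one. Repeat the argument with the monomials $x^a\otimes e_I$, where $I\subseteq\{1,\dots,n\}$. The top monomial $x^w\otimes e_1\cdots e_n$ has character $(\chi_1\cdots\chi_n)^m=1$. Its coefficient pairs $x^a\otimes e_I$ with $x^{w-a}\otimes e_{I^c}$, and with no other monomial. $\square$

## 3. Invariant subrings of filtered rings

When the variables have different degrees, $g(x_i)$ may contain nonlinear terms. A second filtration removes them.

*Proof of Theorem 0.1.* Let $R=\operatorname{Gr}A$ and $d_i=\deg x_i$. By Lemma 2.1 there are characters $\chi_i$ of $G$ such that, in $R$,
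$$g(x_i)=\chi_i(g)x_i+(\text{terms of degree }d_i\text{ and length}\ge2).$$
The determinant hypothesis says that $\chi_1\cdots\chi_n=1$.

Give $x_i$ the positive weight $2d_i-1$, and filter $R$ by weight. A monomial of degree $d$ and length $\ell$ has weight $2d-\ell$, so the terms in parentheses have smaller weight than $x_i$. Thus $G$ preserves this filtration. The associated graded ring $\widetilde R$ is the same skew polynomial ring, now graded by weight, and $G$ acts on it by $g(x_i)=\chi_i(g)x_i$.

By Proposition 2.2(1), $\widetilde R^G$ is AGM. By Lemma 1.2(2), so is $R^G$, and then so is $A^G$. $\square$

*Proof of Theorem 0.2.* Tensor each of the two filtrations above with the filtration of $\Lambda(V)$ by exterior degree, and use Proposition 2.2(2). $\square$

**Remark 3.1.** Distinctness was used only to make $G$ diagonal on $V$. Both theorems therefore hold for arbitrary parameters whenever $G$ is diagonal on $V$.

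The condition "$p_{ij}\ne p_{kl}$ for $(i,j)\ne(k,l)$" in [JZ] must be read over all ordered pairs of different indices, as we have done. Imposing it only for $i<j$ and $k<l$ is not enough. For example, take $k=\mathbb Q$, three variables of degree one, and $(p_{12},p_{13},p_{23})=(2,-1,\tfrac12)$. The involution $x_1\leftrightarrow x_3$, $x_2\mapsto-x_2$ has determinant $1$. Its invariant ring has Hilbert series
$$H(t)=\frac12\left(\frac1{(1-t)^3}+\frac1{(1+t)(1+t^2)}\right)=\frac{1-t+2t^2}{(1-t)^2(1-t^4)}.$$
Since $H(t^{-1})/H(t)$ is not of the form $\pm t^r$, this ring is not Auslander-Gorenstein [JoZ, 6.4; Le, 6.3].

## 4. Homological determinant

This section proves Theorem 0.3. It is independent of Sections 2 and 3.

Let $R$ be a noetherian connected graded algebra that is *AS-Gorenstein*. This means that, on each side, $R$ has finite injective dimension $d$, and $\operatorname{Ext}^i_R(k,R)$ is a shift $k(l)$ for $i=d$ and zero otherwise. The graded and ungraded injective dimensions of a noetherian connected graded algebra agree [Le, 3.3].

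For a graded right module $M$, put $H^i(M)=\varinjlim_r\operatorname{Ext}^i_R(R/R_{\ge r},M)$. Write $'$ for the graded vector space dual. We use two standard facts about $R$ [Ye, 4.14 and 4.18].

- **(H1)** $H^i(R)=0$ for $i\ne d$, and $H^i(M)=0$ for $i>d$ and all finitely generated $M$.
- **(H2)** With the action induced by left multiplications on $R$, the right module $H^d(R)'(l)$ is free on one generator $\omega$ of degree zero.

Let $G$ act on $R$ by graded automorphisms. The line $k\omega$ is dual to $\operatorname{Ext}^d_R(k,R)$. The condition $\operatorname{hdet}g=1$ means that $g$ acts trivially on these lines [JoZ, 2.3]. It is left-right symmetric, because the biduality isomorphism
$$k\cong\operatorname{Ext}^d_{R^{op}}(\operatorname{Ext}^d_R(k,R),R)$$
is $G$-equivariant. We assume the condition for all $g\in G$, so what we prove for right modules also holds for left modules.

Put $B=R^G$. Then $B$ is noetherian, and $R$ is a finitely generated $B$-module on each side [Mo, 5.9].

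**Lemma 4.1.** *The algebra $B$ is AS-Gorenstein. Moreover $\operatorname{Ext}^i_B(R,B)=0$ for $i>0$, and $\operatorname{Hom}_B(R,B)$ is a free right $R$-module with basis $\tau$.*

*Proof.* The local cohomology of a graded $R$-module is the same over $R$ and over $B$ (compare [AZ, 8.3]). Indeed, the two torsion functors agree, so we need only check that graded injective $R$-modules are acyclic over $B$. Such a module is the direct sum of a torsion module, which is acyclic, and a torsion-free injective $I$ [AZ, 7.1]. For the latter,
$$\operatorname{Ext}^i_B(B/B_{\ge r},I)=\operatorname{Hom}_R(\operatorname{Tor}_i^B(B/B_{\ge r},R),I)=0,$$
since the Tor module is finite dimensional.

For a finitely generated graded right $B$-module $N$, put $D^i(N)=H^{d-i}(N)'(l)$. As $N$ is a direct summand of $N\otimes_BR$, (H1) gives $D^i=0$ for $i<0$. So the $D^i$ form a contravariant $\delta$-functor with $D^0$ left exact.

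Since $B$ is the image of the idempotent $\tau$, we have $D^i(B)=D^i(R)^G$. This is zero for $i>0$. For $i=0$ it is $(\omega R)^G=\omega B$, because $g(\omega r)=\omega g(r)$. Hence the natural map
$$\operatorname{Hom}_B(N,B)\longrightarrow D^0(N),\qquad f\mapsto D^0(f)(\omega),$$
is bijective for free $N$, and the higher $D^i$ vanish on free modules. Taking a free resolution gives $\operatorname{Ext}^i_B(N,B)\cong D^i(N)$ for all $N$ and $i$.

The right side vanishes for $i>d$. For $N=k$ it is $k(l)$ if $i=d$, and zero otherwise. Thus $B$ is AS-Gorenstein. For $N=R$ it vanishes when $i>0$, and the displayed map is an $R$-module isomorphism sending $\tau$ to $\omega$. $\square$

An *equivariant* right $R$-module is one with a $G$-action satisfying $g(xr)=g(x)g(r)$; likewise on the left. Such modules are the modules over the skew group ring $R*G$. If $M$ is equivariant, so is $\operatorname{Ext}^i_R(M,R)$.

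**Proposition 4.2.** *For every finitely generated equivariant $R$-module $M$ and every $i$, there is an isomorphism of $B$-modules*
$$\operatorname{Ext}^i_B(M^G,B)\cong\operatorname{Ext}^i_R(M,R)^G .$$

*Proof.* Let $P_\bullet$ be a resolution of $M$ by finitely generated free $R*G$-modules. Its terms are free over $R$. By Lemma 4.1, the map
$$\operatorname{Hom}_R(P_\bullet,R)\longrightarrow\operatorname{Hom}_B(P_\bullet,B),\qquad f\mapsto\tau f,$$
is an isomorphism of complexes of $B$-modules, and its target computes $\operatorname{Ext}^*_B(M,B)$. The map is $G$-equivariant, since $\tau gfg^{-1}=\tau fg^{-1}$. Finally, $M^G$ is the summand of $M$ cut out by $\tau$, so $\operatorname{Ext}^i_B(M,B)^G=\operatorname{Ext}^i_B(M^G,B)$. $\square$

*Proof of Theorem 0.3.* Part (1) is contained in Lemmas 1.2 and 4.1. By Theorem 1.1(2), it suffices to prove (2) and (3) for $B$. Let $N\ne0$ be a finitely generated right $B$-module, not necessarily graded. Put $M=N\otimes_BR$, so that $M^G=N$, and put $E^i=\operatorname{Ext}^i_R(M,R)$.

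(2) Let $L$ be a submodule of $\operatorname{Ext}^i_B(N,B)=(E^i)^G$. Then $RL$ is an equivariant submodule of $E^i$, and $(RL)^G=\tau(R)L=L$. Proposition 4.2 and the Auslander condition for $R$ give
$$j_B(L)\ge j_R(RL)\ge i.$$

(3) Let $s=\operatorname{GKdim}R$. Since $R$ is finite over $B$, we have $\operatorname{GKdim}B=s$ and $\operatorname{GKdim}M_R\le\operatorname{GKdim}N$ [KL, 5.5 and 5.6]. Therefore
$$j_B(N)\ge j_R(M)=s-\operatorname{GKdim}M_R\ge s-\operatorname{GKdim}N .$$

For the reverse inequality, recall that $B$ has finite injective dimension. The double Ext spectral sequence [Le, 2.2] then gives a finite filtration of $N$ whose factors are subquotients of the modules
$$\operatorname{Ext}^p_{B^{op}}(\operatorname{Ext}^p_B(N,B),B)\cong\operatorname{Ext}^p_{R^{op}}(E^p,R)^G,\qquad p\ge j_B(N).$$
The $R$-module $\operatorname{Ext}^p_{R^{op}}(E^p,R)$ has grade at least $p$, hence GK dimension at most $s-p$. The same bound holds for its $B$-submodules. GK dimension is exact over the noetherian connected graded algebra $B$ [KL, 6.14], so $\operatorname{GKdim}N\le s-j_B(N)$. $\square$

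## 5. Invariant subrings of Weyl and enveloping algebras

In this section all algebras carry their standard filtrations, and $G$ acts by filtered automorphisms.

**Corollary 5.1** [JZ, 0.3 and 0.5]. *The ring $A^G$ is AGM in the following cases.*

1. *$A$ is a Weyl algebra. If $\operatorname{char}k=0$, then $A^G$ also has finite global dimension.*
2. *$A=U(L)$, where $L$ is a finite dimensional Lie algebra over an algebraically closed field of characteristic zero, and either $G$ acts on $L$ by inner automorphisms, or $L$ is simple of type $A_n$ with $n\equiv0,1\pmod 4$, $B_n$, $C_n$, $E_6$, $E_7$, $E_8$, $F_4$ or $G_2$.*

*Proof.* Here $\operatorname{Gr}A$ is the polynomial ring on $V=F_1/F_0$. The Koszul complex identifies $\operatorname{Ext}^d_{k[V]}(k,k[V])$ with $\Lambda^dV^*$. By Theorem 0.3 it remains, as in [JZ], to check that $\det g|_V=1$.

(1) Each $g$ preserves the symplectic form on $V$ given by the commutator, so it has determinant $1$. In characteristic zero $A$ is simple and its units are scalars. Hence $A^G$ is Morita equivalent to $A*G$ [Mo, 2.5], which has the same global dimension as $A$ [MR, 7.5.6].

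(2) Each $g$ induces a Lie automorphism of $V=L$. Inner automorphisms are products of unipotent maps $\exp(\operatorname{ad}x)$, so they have determinant $1$. Among the listed types, only $A_n$ with $n\geq2$ and $E_6$ have other automorphisms, and there the inner ones have index two [Ja, Chapter IX]. For $A_n$, the outer involution $x\mapsto-x^T$ has a $(-1)$-eigenspace of dimension $n(n+3)/2$. For $E_6$, the outer involution fixing $F_4$ has one of dimension $78-52=26$. These numbers are even in the listed cases. $\square$

The quantum Weyl algebra $A_n(q,p_{ij})$ has generators $x_1,\dots,x_n,y_1,\dots,y_n$ and relations
$$x_ix_j=p_{ij}q\,x_jx_i,\qquad y_iy_j=p_{ij}q^{-1}y_jy_i\qquad(i<j),$$
$$y_ix_j=p_{ij}^{-1}q\,x_jy_i\quad(i\ne j),\qquad y_ix_i=1+q^2x_iy_i+(q^2-1)\sum_{j>i}x_jy_j .$$
The ordered monomials form a basis [GZ, 1.5].

**Corollary 5.2** [JZ, 0.4]. *If no positive power of $q$ lies in the group generated by the $p_{ij}$, then $A_n(q,p_{ij})^G$ is AGM.*

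*Proof.* Let $R$ be the associated graded ring, and let $g\in G$. We first show that $g$ is diagonal on $R$.

The ring $R$ is $\mathbb Z^n$-graded, with $x_i$ and $y_i$ in degrees $\varepsilon_i$ and $-\varepsilon_i$. Any one of these degrees is the largest for some group order on $\mathbb Z^n$. Take leading terms in $g(y_n)g(x_n)=q^2g(x_n)g(y_n)$, as in Lemma 2.1. By the hypothesis on $q$, the only variables $a,b$ with $ba=q^2ab$ in $R$ are $a=x_n$ and $b=y_n$. So $g$ rescales $x_n$ and $y_n$.

By induction on $n$, applied to $R/(x_n,y_n)$, the map $g|_V$ is diagonal modulo $kx_n+ky_n$. A variable $a$ of index less than $n$ satisfies $ax_n=c\,x_na$ with $c\ne1,q^2$. The element $g(a)$ satisfies the same relation, so neither $x_n$ nor $y_n$ occurs in it. Thus $g(x_i)=\alpha_ix_i$ and $g(y_i)=\beta_iy_i$ in $R$.

The relation for $y_1x_1$ shows that all the products $\alpha_i\beta_i$ are equal. In the filtered algebra write $g(x_n)=\alpha_nx_n+\mu$ and $g(y_n)=\beta_ny_n+\nu$, with $\mu,\nu\in k$. The relation for $y_nx_n$ becomes
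$$\alpha_n\beta_n+(1-q^2)(\alpha_n\nu x_n+\beta_n\mu y_n+\mu\nu)=1 .$$
Hence $\mu=\nu=0$ and $\alpha_n\beta_n=1$, so $\det g|_V=1$.

Now filter $R$ by giving $x_i$ and $y_i$ weight $n+1-i$. The associated graded ring is a skew polynomial ring, on which $G$ acts diagonally with determinant $1$. Apply Proposition 2.2(1), and then Lemma 1.2(2) twice. $\square$
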